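# A short proof of Ryba's theorem on stable centres of wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a finite group. Ryba proved that evaluation at Jucys–Murphy elements gives an isomorphism from $\mathcal R_\Gamma\otimes\Lambda(\Gamma_*)$ to the Farahat–Higman algebra $\mathrm{FH}_\Gamma$ of the groups $\Gamma\wr S_n$. We give a short, self-contained proof, over $\mathbb Z$ and for every $\Gamma$. We multiply out a monomial in the Jucys–Murphy elements and sort the terms by the set of indices they use. This one expansion shows both that the map exists and that it is unitriangular.

## 1. Introduction

**Known results.** Farahat and Higman [FH] constructed an algebra over the ring $\mathcal R$ of integer-valued polynomials that interpolates the centres of the rings $\mathbb ZS_n$. Wang [W1, Theorem 2.13] proved that the structure constants of the centre of $\mathbb Z[\Gamma\wr S_n]$ are polynomial in $n$, and so defined the analogous algebra $\mathrm{FH}_\Gamma$. Building on Jucys [J] and Murphy [Mu], Ryba [R, Theorems 6.17 and 6.19] proved that
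$$\mathcal R_\Gamma\otimes\Lambda(\Gamma_*)\cong \mathrm{FH}_\Gamma .$$
His is the only proof of this integral statement for general $\Gamma$ that I know of. It starts from Wang's theorem, constructs the map over $\mathbb C$ using the central idempotents of $\mathbb C\Gamma$, descends to $\mathbb Z$, and uses four filtrations to prove bijectivity.

For trivial $\Gamma$ and rational coefficients, Féray [F, §2.4] gave a short argument in the Ivanov–Kerov algebra of partial permutations [IK]. He expands products of power sums and counts distinct indices. His transition matrix is triangular but is not invertible over $\mathbb Z$. Wang [W2, §5.3] and Tout [T] extended partial permutations to wreath products.

**What is new.** The isomorphism is Ryba's. The contribution is a simpler proof, based on two observations.

1. The two tensor factors can be treated together, with $\mathcal R_\Gamma$ supplying the cycles of length one. Féray's count then applies to all of $\mathcal R_\Gamma\otimes\Lambda(\Gamma_*)$ at once and gives diagonal entries $1$. The result is the integral, nonnegative, unitriangular formula (2) below.
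2. The same expansion constructs the map, by a one-line induction on the number of indices.

The proof uses neither representation theory nor the algebra of partial permutations, and Wang's theorem comes out as a consequence. Only two textbook facts are quoted: the description of the conjugacy classes of $\Gamma\wr S_n$, and the fact that the $\binom tm$, $m\ge 0$, form a $\mathbb Z$-basis of $\mathcal R\subset\mathbb Q[t]$. The three lemmas of Section 3 are elementary and essentially known, and we prove them in full.

## 2. Definitions and statement

Let $\Gamma_*$ be the set of conjugacy classes of $\Gamma$. We identify a class with the sum of its elements, so that $\Gamma_*$ is a basis of the centre $Z$ of $\mathbb Z\Gamma$. Put $[n]=\{1,\dots,n\}$ and $G_n=\Gamma^n\rtimes S_n$, and let $Z_n$ be the centre of $\mathbb ZG_n$. For $g\in\mathbb Z\Gamma$, write $g^{(i)}$ for $g$ placed in position $i$. Thus $\sigma g^{(i)}\sigma^{-1}=g^{(\sigma(i))}$ for $\sigma\in S_n$.

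**Types.** A *type* $\lambda$ is a finite multiset of pairs $(r,c)$ with $r\ge0$ and $c\in\Gamma_*$. Its *weight* is $\|\lambda\|=\sum_{(r,c)\in\lambda}(r+1)$. Given commuting variables $u_{r,c}$, put $u^\lambda=\prod_{(r,c)\in\lambda}u_{r,c}$.

Throughout, $\alpha$ denotes a type in which every $r$ is $0$, and $\beta$ a type in which every $r$ is positive. Each type is uniquely of the form $\alpha\sqcup\beta$.

Let $y\in\Gamma^n$ and $\sigma\in S_n$. A cycle $(i_0\,i_1\cdots i_r)$ of $\sigma$ contributes the pair $(r,c)$ to the type of $y\sigma$, where $c$ is the class of the *cycle product* $y_{i_r}\cdots y_{i_1}y_{i_0}$. This puts the conjugacy classes of $G_n$ in bijection with the types of weight $n$ [Ma, Chapter I, Appendix B]. The class sums $C_\lambda$ with $\|\lambda\|=n$ are a basis of $Z_n$.

**The algebra $\mathrm{FH}_\Gamma$.** Call a type $\mu$ *proper* if it does not contain $(0,1)$. Proper types are a relabelling of the partially reduced cycle types of [R]. For proper $\mu$, let $X_\mu(n)\in Z_n$ be the class sum whose type is $\mu$ padded with copies of $(0,1)$, and put $X_\mu(n)=0$ if $n<\|\mu\|$.

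Let $\mathrm{FH}_\Gamma$ be the free $\mathcal R$-module on symbols $K_\mu$, with $\mu$ proper. Define additive maps
$$\Phi_n:\mathrm{FH}_\Gamma\to Z_n,\qquad a(t)K_\mu\mapsto a(n)X_\mu(n).$$
The map $\Phi=(\Phi_n):\mathrm{FH}_\Gamma\to\prod_{n\ge0}Z_n$ is injective, because a nonzero polynomial has finitely many roots. Wang's theorem says that the image of $\Phi$ is a subring, and the product on $\mathrm{FH}_\Gamma$ is the one pulled back along $\Phi$. We do not assume this theorem.

If $\lambda$ consists of a proper type $\mu$ and $m$ copies of $(0,1)$, put
$$A_\lambda=\binom{t-\|\mu\|}{m}K_\mu .$$
Translation of $t$ by an integer is an automorphism of $\mathcal R$. Hence **the $A_\lambda$, over all types $\lambda$, form a $\mathbb Z$-basis of $\mathrm{FH}_\Gamma$.**

**The ring $\mathcal R_\Gamma$.** Take indeterminates $T(c)$ for $c\in\Gamma_*$, and extend $T$ linearly to $\mathbb Q\otimes Z$. Linear maps act on power series coefficientwise. For a power series $F$ over $Z$ without constant term, put $\Omega(F)=\exp T(\log(1+F))$. Define $B_\alpha\in\mathbb Q[T(c):c\in\Gamma_*]$ by
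$$\Omega\Big(\sum_c u_{0,c}\,c\Big)=\sum_\alpha B_\alpha u^\alpha, \tag{1}$$
and let $\mathcal R_\Gamma$ be the $\mathbb Z$-span of the $B_\alpha$.

This span is a ring. Indeed, take $F=\sum_c u_{0,c}c$ and a copy $F'$ in new variables. Then $\Omega(F)\Omega(F')=\Omega(F+F'+FF')$, and the right side arises from (1) by substituting integer polynomials without constant term for the $u_{0,c}$.

Keeping only the variable $u_{0,1}$ in (1) gives $(1+u_{0,1})^{T(1)}$. So $\mathcal R_\Gamma$ contains $\mathcal R$, with $t=T(1)$.

**The ring $\Lambda(\Gamma_*)$.** Let $Q=\mathbb Z+xZ[x]$, graded by degree in $x$. Then $\Lambda(\Gamma_*)$ is the graded inverse limit of the rings $(Q^{\otimes n})^{S_n}$ under setting $x=0$ in the last factor. It has a basis of orbit sums $m_\beta$. The $n$th component of $m_\beta$ is the sum of all distinct tensors with one factor $cx^r$ for each member $(r,c)$ of $\beta$ and all other factors equal to $1$.

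**Evaluation.** For distinct $i,j\in[n]$, let
$$\theta_{ij}=\sum_{g\in\Gamma}g^{(i)}\,(i\;j)\,(g^{-1})^{(i)}=\sum_{g\in\Gamma}g^{(i)}(g^{-1})^{(j)}\,(i\;j).$$
This is the sum of the $\Gamma^n$-conjugates of $(i\;j)$. So $\theta_{ij}=\theta_{ji}$ commutes with $\Gamma^n$, and $\sigma\theta_{ij}\sigma^{-1}=\theta_{\sigma(i)\sigma(j)}$.

The *Jucys–Murphy elements* [P, W2] are $L_j=\sum_{i<j}\theta_{ij}$. The element $L_j$ commutes with $\Gamma^n$ and with every permutation that fixes $j$ and preserves $[j-1]$. In particular it commutes with $L_i$ for $i<j$. We therefore have ring homomorphisms
$$Z[x]\to\mathbb ZG_n,\quad f\mapsto f_j,\qquad (cx^r)_j=c^{(j)}L_j^r,$$
for $j\in[n]$, whose images commute with one another. Put $p(f)=\sum_j f_j$, and extend these maps $\mathbb Q$-linearly. Define a ring homomorphism
$$\mathrm{ev}_n:\mathcal R_\Gamma\otimes\Lambda(\Gamma_*)\to\mathbb QG_n$$
as follows. On $\mathcal R_\Gamma$, substitute $p(c)$ for $T(c)$. On $\Lambda(\Gamma_*)$, project to $Q^{\otimes n}$ and apply $f\mapsto f_j$ to the $j$th factor. Lemma 1 shows that this is the evaluation map of [R].

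> **Theorem.** There is a unique map $\Psi:\mathcal R_\Gamma\otimes_{\mathbb Z}\Lambda(\Gamma_*)\to\mathrm{FH}_\Gamma$ such that $\Phi_n\circ\Psi=\mathrm{ev}_n$ for all $n\geq 0$, and it is an isomorphism of $\mathcal R$-algebras. For $\lambda=\alpha\sqcup\beta$,
> $$\Psi(B_\alpha\otimes m_\beta)=A_\lambda+\sum_{\|\nu\|<\|\lambda\|}a_{\lambda\nu}A_\nu,\qquad a_{\lambda\nu}\in\mathbb Z_{\ge0}. \tag{2}$$
> Moreover, $\Psi(B_\alpha\otimes1)=A_\alpha$.

The last assertion says that $\Psi$ extends the map on $\mathcal R_\Gamma$ given in [R, Corollary 5.19].

## 3. Three lemmas

For fixed $n$, define $M_\lambda\in\mathbb ZG_n$ by
$$\sum_\lambda M_\lambda u^\lambda=\prod_{j=1}^n\Big(1+\sum_{r\ge0,\;c}u_{r,c}\,c^{(j)}L_j^r\Big). \tag{3}$$
In particular, $M_\alpha$ is the sum over all ways of placing the classes of $\alpha$ in distinct positions. This is the element called $b_{\mathbf N}$ in [R].

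**Lemma 1.** *We have $\mathrm{ev}_n(B_\alpha\otimes m_\beta)=M_\alpha M_\beta$, and this element lies in $Z_n$.*

*Proof.* We first check that $p(cx^r)$ is central, by the standard commutation calculation (compare [P] and [R, §6.1]). It commutes with $\Gamma^n$, so consider $s=(i\;\;i+1)$. Put $a=L_i$, $b=L_{i+1}$ and
$$\tau=s\theta_{i,i+1}=\theta_{i,i+1}s=\sum_g g^{(i)}(g^{-1})^{(i+1)}.$$
From $b=sas+\theta_{i,i+1}$ we get $sa=bs-\tau$ and $sb=as+\tau$. Since $a,b,\tau$ commute, induction on $r$ gives
$$sa^r=b^rs-\tau D,\qquad sb^r=a^rs+\tau D,\qquad\text{where } D=\sum_{k=0}^{r-1}a^kb^{r-1-k}.$$
Also $c^{(i)}\tau=c^{(i+1)}\tau$, since both equal $\sum_{gh\in c}g^{(i)}h^{(i+1)}$. Hence
$$s\big(c^{(i)}a^r+c^{(i+1)}b^r\big)=c^{(i+1)}(b^rs-\tau D)+c^{(i)}(a^rs+\tau D)=\big(c^{(i)}a^r+c^{(i+1)}b^r\big)s .$$
Each remaining summand of $p(cx^r)$ commutes with $s$, so $p(cx^r)$ is central.

Now put $F=\sum_{r,c}u_{r,c}\,cx^r$. Then
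$$\sum_\lambda M_\lambda u^\lambda=\prod_j(1+F_j)=\exp p\big(\log(1+F)\big).$$
The right side has central coefficients, so every $M_\lambda$ lies in $Z_n$. Setting $u_{r,c}=0$ for $r>0$ and comparing with (1) gives $\mathrm{ev}_n(B_\alpha)=M_\alpha$. Finally, $\mathrm{ev}_n(m_\beta)=M_\beta$ by the definition of $m_\beta$. $\square$

Let $S\subseteq[n]$ have $k$ elements. The increasing bijection $[k]\to S$ gives an embedding $\mathbb ZG_k\to\mathbb ZG_n$, written $w\mapsto w^S$. For $w\in\mathbb ZG_k$, put
$$\langle w\rangle_n=\sum_{S\subseteq[n],\ |S|=k}w^S .$$
Thus $\langle w\rangle_k=w$, and $\langle w\rangle_n=0$ for $n<k$. The following count comes from [IK], and appears for wreath products in [T].

**Lemma 2.** *For all $\lambda$ and $n$, we have $\langle C_\lambda\rangle_n=\Phi_n(A_\lambda)$. In particular, if $w\in Z_k$ then $\langle w\rangle_n\in Z_n$.*

*Proof.* Let $\lambda$ consist of a proper type $\mu$ and $m$ copies of $(0,1)$. Both sides vanish if $n<\|\mu\|$, so assume $n\ge\|\mu\|$. The *support* of $y\sigma$ is the set of $i$ with $\sigma(i)\ne i$ or $y_i\ne1$. The element $C_\lambda^S$ is the sum of those terms of $X_\mu(n)$ whose support lies in $S$. The support of any term of $X_\mu(n)$ has $\|\mu\|$ elements, so it lies in exactly $\binom{n-\|\mu\|}{m}$ sets $S$ of size $\|\mu\|+m$. $\square$

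**Lemma 3** (compare [R, Lemmas 2.5 and 2.6]). *Let $i_0,\dots,i_r$ be distinct, and let $\sigma=(i_0\,i_1\cdots i_r)$. Then $c^{(i_0)}\theta_{i_ri_0}\cdots\theta_{i_1i_0}$ is the sum of all $y\sigma$ such that $y$ is trivial outside $\{i_0,\dots,i_r\}$ and $y_{i_r}\cdots y_{i_0}\in c$.*

*Proof.* We have $\sigma=(i_r\;i_0)\cdots(i_1\;i_0)$, and each of $i_1,\dots,i_r$ occurs in only one factor. So the given product is the sum of the elements
$$h^{(i_0)}\gamma\sigma\gamma^{-1},\qquad \gamma=g_1^{(i_1)}\cdots g_r^{(i_r)},$$
over $h\in c$ and $g_1,\dots,g_r\in\Gamma$. Put $g_0=1$. The displayed element is $y\sigma$, where $y_{i_0}=hg_r^{-1}$ and $y_{i_k}=g_kg_{k-1}^{-1}$ for $1\le k\le r$. These formulas define a bijection $(h,g_1,\dots,g_r)\mapsto(y_{i_0},\dots,y_{i_r})$ of $\Gamma^{r+1}$, under which $y_{i_r}\cdots y_{i_0}=g_rhg_r^{-1}$. $\square$

## 4. Proof of the theorem

Fix $\lambda=\alpha\sqcup\beta$, and put $d=\|\lambda\|$.

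**Step 1: multiply out.** A *star* of type $(r,c)$ is a symbol $(i_0,i_1,\dots,i_r)_c$ whose entries are positive integers with $i_1,\dots,i_r<i_0$. Repetitions among $i_1,\dots,i_r$ are allowed. Its *head* is $i_0$, and its *value* is $c^{(i_0)}\theta_{i_ri_0}\cdots\theta_{i_1i_0}$. Thus $c^{(j)}L_j^r$ is the sum of the values of the stars of type $(r,c)$ with head $j$.

A *word* is a list of stars whose types form the multiset $\alpha$, followed by a list of stars whose types form $\beta$, with heads strictly increasing within each of the two lists. Its value is the product of the values of its stars, in order. A word has $d$ entries, counted with repetition. By (3), $M_\alpha M_\beta$ is the sum of the values of all words with entries in $[n]$.

Let $w_k\in\mathbb ZG_k$ be the sum of the values of the words whose set of entries is exactly $[k]$. It has nonnegative coefficients and does not depend on $n$. Being a word depends only on the relative order of the entries, so the words whose set of entries is $S$ contribute $w_{|S|}^S$. By Lemma 1,
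$$\mathrm{ev}_n(B_\alpha\otimes m_\beta)=\sum_{k=0}^d\langle w_k\rangle_n\qquad\text{for all }n\ge0. \tag{4}$$

**Step 2: each $w_k$ is central.** For $k\le d$, taking $n=k$ in (4) gives
$$w_k=\mathrm{ev}_k(B_\alpha\otimes m_\beta)-\sum_{l<k}\langle w_l\rangle_k .$$
By Lemmas 1 and 2 and induction on $k$, this lies in $Z_k$. Hence $w_k=\sum_{\|\nu\|=k}a_{\lambda\nu}C_\nu$ with $a_{\lambda\nu}\in\mathbb Z_{\ge0}$.

**Step 3: $w_d=C_\lambda$.** A word whose set of entries is $[d]$ has no repeated entry. It is therefore the cycle notation of a permutation $\sigma\in S_d$, with each cycle marked by a class, and with lengths and marks prescribed by $\lambda$. Every such marked permutation comes from exactly one word, because each cycle must start at its largest entry and the order of the cycles is then forced.

By Lemma 3, the value of this word is the sum of all $y\sigma$ whose cycle products lie in the marked classes. Summing over the words gives each element of type $\lambda$ exactly once.

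**Conclusion.** By (4), Steps 2 and 3, and Lemma 2,
$$\mathrm{ev}_n(B_\alpha\otimes m_\beta)=\Phi_n\Big(A_\lambda+\sum_{\|\nu\|<d}a_{\lambda\nu}A_\nu\Big)\qquad\text{for all }n\geq 0.$$
The elements $B_\alpha\otimes m_\beta$ span $\mathcal R_\Gamma\otimes\Lambda(\Gamma_*)$. So the ring homomorphism $\mathrm{ev}=(\mathrm{ev}_n)$ takes values in the image of the injection $\Phi$. Thus $\Psi=\Phi^{-1}\circ\mathrm{ev}$ is the unique map with $\Phi_n\circ\Psi=\mathrm{ev}_n$ for all $n$, and it satisfies (2).

The right sides of (2) are unitriangular in the basis $(A_\lambda)$, so they form a $\mathbb Z$-basis of $\mathrm{FH}_\Gamma$. An additive map that sends a spanning family to a basis indexed by the same set is bijective. Hence $\Psi$ is bijective.

In particular, the image of $\Phi$ equals the image of $\mathrm{ev}$, which is a subring. This proves Wang's theorem, and $\Psi$ is a ring isomorphism. It is $\mathcal R$-linear because $\mathrm{ev}_n(T(1))=n$.

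Finally, if $\beta$ is empty, then no word has a repeated entry. So $w_k=0$ for $k<d$, and $\Psi(B_\alpha\otimes1)=A_\alpha$. $\blacksquare$

**Example.** Let $\Gamma=\{1,z\}$, let $\alpha$ be empty, and let $\beta=\{(2,z)\}$. The words $(3,1,2)_z$ and $(3,2,1)_z$ give $w_3=C_\beta$. The word $(2,1,1)_z$ gives $w_2=z^{(2)}\theta_{12}^2=2(z^{(1)}+z^{(2)})$. Therefore
$$\Psi(1\otimes m_\beta)=K_{\{(2,z)\}}+2(t-1)K_{\{(0,z)\}}.$$

## 5. Comparison with the original proof

Both proofs need the elementary calculations in Lemmas 1 and 3, and the fact that $\mathcal R_\Gamma$ is a ring. The remaining steps compare as follows.

| Task | In [R] | Here |
|---|---|---|
| $\mathrm{FH}_\Gamma$ is a ring | Quoted from Wang | A consequence |
| $\mathcal R_\Gamma$ is free over $\mathcal R$ | PBW filtration (5.12, 5.14) | Not needed |
| $\mathrm{FH}_\Gamma$ is free over $\mathcal R_\Gamma$ | Filtration by affected points (5.21) | Not needed |
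| $\Psi$ exists | Splitting of $\mathbb C\otimes\Lambda(\Gamma_*)$ by central idempotents, Jucys's formula, and descent to $\mathbb Z$ (4.6, 6.17) | Lemma 2 and (4) at $n=k$ |
| $\Psi$ is bijective | Leading terms in the transposition filtration and then in the moving filtration (6.2, 6.4, 6.18) | A word without repetitions is cycle notation |
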